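\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\title[Symplectic and contact manifolds]{The complexity of the classification of symplectic and contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

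\begin{abstract}
We show that symplectic manifolds and contact manifolds without boundary are classifiable by countable structures, in every dimension and with no condition at infinity. We also prove that for $n\geq 2$ graph isomorphism is Borel reducible to symplectomorphism of those open subsets of $\R^{2n}$ which are diffeomorphic to $\R^{2n}$. It follows that the classifications of symplectic manifolds, of contact manifolds, and of symplectic forms on $\R^4$ all have exactly the complexity of graph isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Descriptive set theory compares classification problems by viewing them as equivalence relations on standard Borel spaces (see \cite{Gao} and \cite{Hj}). A relation $E$ is \textbf{Borel reducible} to a relation $F$ if some Borel map $f$ satisfies
$$
x\,E\,y\iff f(x)\,F\,f(y).
$$
Two relations which reduce to each other are \textbf{Borel bireducible}. Three questions are usually asked about a classification problem.
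\begin{enumerate}
\item Is it \textbf{classifiable by countable structures}, that is, Borel reducible to isomorphism of countable graphs?
\item Conversely, is graph isomorphism Borel reducible to it?
\item Is it a \textbf{Borel} set of pairs?
\end{enumerate}
A positive answer to (1) means that complete algebraic invariants exist. A positive answer to (2) means that these invariants must be as complicated as countable structures can be, and it implies a negative answer to (3) \cite{FS}.

The study of these questions for manifolds goes back to Hjorth and Kechris \cite{HK}. They proved that biholomorphism of complex manifolds of complex dimension $n$ is
\begin{enumerate}
\item classifiable by countable structures if $n=1$;
\item not classifiable by countable structures if $n\geq2$.
\end{enumerate}
Bergfalk and Smythe \cite{BS} set up the same problem for manifolds modelled on an arbitrary Borel pseudogroup, and solved it for surfaces and for complete hyperbolic manifolds. Iannella and Weinstein \cite{IW} solved it for $3$-manifolds and classified PL manifolds by countable structures. According to \cite{BS,IW}, Gompf and Panagiotopoulos have announced an approach to such a classification for topological and smooth manifolds, and have shown that smooth structures on $\R^4$ admit no complete numerical invariants.

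We solve the problem for symplectic and contact manifolds, for which, as far as we know, it has remained open. These geometries have infinite-dimensional groups of local symmetries, as complex geometry has. Nevertheless the answer is the opposite of the one in \cite{HK}.

\begin{theorem}\label{upper}
In every dimension, symplectomorphism of symplectic manifolds without boundary and contactomorphism of contact manifolds without boundary are classifiable by countable structures.
\end{theorem}

This bound is attained without any help from topology.

\begin{theorem}\label{lower}
Let $n\geq2$. There is a Borel map assigning to each graph $G$ on $\N$ an open subset $M_G$ of the standard symplectic $\R^{2n}$, together with a diffeomorphism $M_G\to\R^{2n}$, such that $M_G$ and $M_{G'}$ are symplectomorphic if and only if $G\cong G'$.
\end{theorem}

\begin{corollary}\label{exact}
Each of the following is Borel bireducible with graph isomorphism:
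\begin{enumerate}
\item symplectomorphism of symplectic $2n$-manifolds, for $n\geq1$;
\item contactomorphism of contact $(2n+1)$-manifolds, for $n\geq1$;
\item equivalence of symplectic forms on $\R^{2n}$ under diffeomorphisms, for $n\geq2$.
\end{enumerate}
Equivalence of symplectic forms on $\R^{2n}$ is Borel if and only if $n=1$.
\end{corollary}

Biholomorphism of complex surfaces \cite{HK} and topological conjugacy of surface diffeomorphisms \cite{Peng} are not classifiable by countable structures. By Theorem \ref{upper}, neither is Borel reducible to any relation in the corollary.

The invariant in Theorem \ref{upper} is made of connected open sets of embeddings of compact manifolds, in the manner of Hjorth's analysis of local orbits \cite{Hj}. The difficulty is flux: nearby symplectic embeddings need not differ by an ambient isotopy. We use the fact that this obstruction is finite-dimensional. The closest abstract result is Malicki's classification of locally compact metric structures \cite{Mal,Mal2}, which we do not use.

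The domains in Theorem \ref{lower} are camel spaces with infinitely many walls. For the camel theorem, see Eliashberg and Gromov \cite{EG}, McDuff and Traynor \cite{MT} and Viterbo \cite{Vit}. That theorem separates standard balls, whereas we must also locate their images under an unknown symplectomorphism. For this we use Tamarkin's sheaf-theoretic method \cite{Tam}.

\section{Preliminaries}

Manifolds are smooth, Hausdorff and second countable. In this section and the next we fix a dimension. A \textbf{structure} means a symplectic form if the dimension is even, and a contact hyperplane field if it is odd. The letter $M$ denotes a manifold without boundary with a structure. The letters $N,P,Q,R$ denote compact manifolds of the same dimension, possibly with boundary, with structures.

We code $M$ by a countable atlas together with the expression of the structure in the charts (see \cite{BS}). The usual constructions with partitions of unity give, in a Borel way, a proper embedding of $M$ into a fixed Euclidean space $\mathbb E$ and a smooth retraction $\pi$ of a neighborhood of $M$ onto $M$. Nothing else about the coding matters.

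Denote by $E(P,M)$ the space of structure-preserving embeddings $P\to M$ with the $C^\infty$ topology. It is Polish. We write $xi$ for $x\circ i$. The next lemma is the Moser--Gray argument with parameters (see \cite{MS}, \cite{Gei}).

\begin{lemma}\label{retract}
There are an open set $\cO\subset C^\infty(P,\mathbb E)$ containing $E(P,M)$ and a continuous retraction $\Pi:\cO\to E(P,M)$ which takes smooth paths to smooth paths. Both are Borel jointly in the map, the code of $M$ and the structure $\sigma$ of $P$. For fixed $M$, openness and continuity hold jointly in the map and $\sigma$, where in the symplectic case $\sigma$ varies in a fixed cohomology class.
\end{lemma}

\begin{proof}
Attach an open collar to $P$. Fix continuous linear operators $\ext$ extending maps and tensors over the collar \cite{See}, and a continuous linear operator $I$ assigning primitives to exact $2$-forms on $P$. Consider the maps $e$ for which $\pi e$ is a well-defined embedding, and put $e^+=\pi\circ\ext e$. This is defined near $P$.

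In the symplectic case, let $\omega$ be the form of $M$. Require that $(\pi e)^*\omega-\sigma$ be exact, which is an open condition on $e$. Put
$$
\alpha=\ext I((\pi e)^*\omega-\sigma),\qquad \omega_t=(e^+)^*\omega-t\,d\alpha ,
$$
and define $X_t$ by $\iota_{X_t}\omega_t=\alpha$ wherever $\omega_t$ is nondegenerate.

In the contact case, represent hyperplane fields by orthogonal projections for a fixed metric. Let $p$ represent the pullback of the structure by $e^+$. Take the path of hyperplane fields nearest to $p+t\ext(\sigma-p|_P)$, and let $X_t$ be its Gray vector field, on the open set where the path is defined and contact.

In both cases the path of structures ends at $\sigma$ on $P$. Let $\psi$ be the flow of $X_t$ from time $1$ back to time $0$. Let $\cO$ consist of those $e$ for which $\psi$ is defined on $P$ and $\Pi(e)=e^+\psi|_P$ is an embedding. Then $\Pi(e)\in E(P,M)$. If $e\in E(P,M)$, then $X_t=0$ and $\Pi(e)=e$. The remaining assertions follow from the dependence of flows on their vector fields.
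\end{proof}

Thus $E(P,M)$ is locally connected by piecewise smooth paths, and all paths below are of this kind. Fix a countable dense subset of $C^\infty(P,\mathbb E)$. Applying $\Pi$ to its members in $\cO$ gives a dense sequence in $E(P,M)$, when this space is nonempty, which is Borel in $M$ and $\sigma$. Two points of an open set $U\subset E(P,M)$ lie in the same component if and only if they are joined in $\Pi^{-1}(U)$ by a polygonal path whose intermediate vertices belong to the fixed countable set.

In the symplectic case, put $V(N)=H^1(N;\R)$ and let $\cG(M)$ be the group of time-one maps of compactly supported Hamiltonian isotopies. The \textbf{flux} of a path $z_t$ in $E(N,M)$ is
$$
\delta(t)=\int_0^t[\omega(\dot z_s,dz_s\,\cdot\,)]\,ds\in V(N).
$$
Its value on a loop in $N$ is the symplectic area swept out by the loop. Hence $\delta(t)$ is invariant under homotopies with fixed endpoints, and it is small for all paths in a small neighborhood of a given embedding. In the contact case, put $V(N)=0$, let every flux be zero, and define $\cG(M)$ using compactly supported contact isotopies. Extending Hamiltonians gives the following standard fact.

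\begin{fact}\label{extension}
$($\cite{MS}, \cite{Gei}$)$ If a path $z_t$ in $E(N,M)$ has flux zero at all times, then $z_1=\varphi z_0$ for some $\varphi\in\cG(M)$.
\end{fact}

\section{Classification by countable structures}

In this section we prove Theorem \ref{upper}.

\textbf{Pieces and arrows}:

Choose one compact manifold of each diffeomorphism type. There are countably many. In the contact case, fix a countable dense set of contact structures on each of them, and call the resulting contact manifolds \textbf{pieces}. In the symplectic case, fix on each of them a countable dense set of exact $2$-forms and a vector space of closed $2$-forms mapping isomorphically onto $H^2$. A \textbf{piece} is then one of our manifolds with a symplectic form which is the sum of a form from the set and a form from the space.

There are countably many homotopy classes of maps from a compact manifold to $M$. Hence only countably many pieces embed in $M$, and Lemma \ref{retract} lets us list them in a Borel way. By the last assertion of that lemma, every compact subset of $M$ lies in $x(\Int P)$ for some piece $P$ and some $x\in E(P,M)$.

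For pieces $N$ and $P$, the \textbf{basic arrows} $N\to P$ are the terms of our dense sequence in $E(N,\Int P)$. An \textbf{arrow} is an identity map or a composition of basic arrows. Pieces and arrows are defined without reference to $M$.

Let $j:N\to Q$ be a basic arrow. In the symplectic case, choose closed $1$-forms near $j(N)$ which represent the classes $\xi\in V(N)$ and depend linearly on $\xi$. Composing $j$ with the time-one maps of the dual vector fields gives embeddings $j_\xi\in E(N,\Int Q)$ for small $\xi$. We have $j_0=j$, and the path $j_{t\xi}$ has flux $t\xi$. Choose a Euclidean norm on $V(N)$, depending on $j$, such that $j_\xi$ is defined for $|\xi|\leq4$. We make these choices once, as Borel functions of $(N,Q,j)$. In the contact case there is only $j_0=j$.

\textbf{Profiles}:

Let $j:N\to Q$ be a basic arrow and let $D\subset E(N,M)$ be closed and $\cG(M)$-invariant. The \textbf{profile} of $D$ is the function
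$$
s_{j,D}(x,\xi)=\min\Big\{1,\ \dist\big(\xi,\{\eta:|\eta|\leq4,\ xj_\eta\in D\}\big)\Big\}
$$
on $E(Q,M)\times V(N)$. It is $1$-Lipschitz in $\xi$ and $\cG(M)$-invariant in $x$.

\begin{lemma}\label{translate}
Let $s=s_{j,D}$. Let $x_t$ be a path in $E(Q,M)$ such that the flux $\delta$ of $x_tj$ satisfies $|\delta(t)|\leq1$ for all $t$. Then
$$
s(x_1,\xi)=s(x_0,\xi+\delta(1))\quad\text{for }|\xi|\leq1.
$$
In particular, $s$ is continuous on $E(Q,M)\times\{|\xi|\leq1\}$.
\end{lemma}

\begin{proof}
For $|\eta|\leq3$ the path $x_tj_{\eta-\delta(t)}$ has flux zero at all times. By Fact \ref{extension}, $x_0j_\eta\in D$ if and only if $x_1j_{\eta-\delta(1)}\in D$. Only those $\eta$ within distance $1$ of $\xi+\delta(1)$ affect the two sides of the formula, and they satisfy $|\eta|\leq3$. Continuity follows, since nearby embeddings are joined by paths of small flux.
\end{proof}

\textbf{Nodes}:

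The \textbf{nodes} of $M$ are pairs $(P,c)$, where $P$ is a piece and $c\subset E(P,M)$. They form the smallest family with the following property: $(P,c)$ is a node whenever $c$ is a component of an intersection of finitely many sets of the two types below. The intersection of no sets is $E(P,M)$.
\begin{enumerate}
\item $\{x: xi\in b\}$, where $(Q,b)$ is a node and $i:Q\to P$ is an arrow.
\item $\{x:s_{j,D}(xi,\xi)\in J\}$, where $j:N\to Q$ is a basic arrow, $i:Q\to P$ is an arrow, $\xi$ is a rational class with $|\xi|\leq1$, $J$ is a rational open interval, and $D=\overline{dl}$ for a node $(R,d)$ and an arrow $l:N\to R$.
\end{enumerate}
By induction, the nodes are open and $\cG(M)$-invariant, so the profiles in (2) are defined. There are countably many nodes.

We say that $(R,d)$ \textbf{refines} $(P,c)$ along an arrow $l:P\to R$ if $dl\subset\overline c$. This depends only on $\overline c$ and $\overline d$, and refinements can be composed.

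Define a countable structure $\cA(M)$ with two sorts. The first sort consists of the pairs $(P,\overline c)$, where $(P,c)$ is a node, each labelled by $P$. The second consists of the triples $(\overline d,l,\overline c)$ with $dl\subset\overline c$, each labelled by $l$. There are two projections from the second sort to the first. The labels are points of fixed standard Borel spaces, and we record them by countably many unary predicates.

\begin{lemma}\label{borel}
If $M$ and $M'$ are isomorphic, then so are $\cA(M)$ and $\cA(M')$. A copy of $\cA(M)$ with universe contained in $\N$ can be computed from $M$ in a Borel way.
\end{lemma}

\begin{proof}
Composition with an isomorphism $M\to M'$ respects every step of the definition. This proves the first assertion.

For the second, name each node by the finite recipe which produced it. A recipe consists of earlier names, rational parameters, positions in our lists of pieces and arrows, and the position of a point of the dense sequence which selects a component. The set of names is countable and independent of $M$. We check by induction that membership of $x$ in the node with a given name is Borel in $(M,x)$.

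This is clear for sets of type (1). In type (2), $D$ is the closure of a Borel sequence, so the distance to $D$ is Borel. A compact convex set of parameters $\eta$ contains one with $xj_\eta\in D$ if and only if $\dist(xj_\eta,D)$ has infimum zero on a countable dense subset of it. Hence $s_{j,D}$ is Borel. For components we use the polygonal paths described after Lemma \ref{retract}. The condition that a given path stay in a Borel set with open sections is Borel, because a Borel set with compact sections has Borel projection \cite[28.8]{Kec}.

Finally, nonemptiness, refinement and equality of closures can be tested on the dense sequences. It remains to discard void names and repetitions.
\end{proof}

Let $(P,c)$ be a node, $i:N\to P$ an arrow and $W\subset E(N,M)$ an open set. We say that $c$ \textbf{secures} $W$ along $i$ if $dli\cap W\neq\emptyset$ whenever a node $(R,d)$ refines $(P,c)$ along $l$. The next lemma is the main step.

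\begin{lemma}\label{secure}
Let $(N,b)$ be a node and let $W\subset b$ be open and nonempty. Then there are a node $(P,c)$ and an arrow $i:N\to P$ with image in $\Int P$, along which $c$ refines $b$ and secures $W$.
\end{lemma}

\begin{proof}
Take $z\in W$, a piece $Q$ and $x_0\in E(Q,M)$ with $z(N)\subset x_0(\Int Q)$. A basic arrow $j$ close to $x_0^{-1}z$ satisfies $x_0j\in W$. Let $C$ be the component of $x_0$ in $E(Q,M)$. Let $\cS$ be the set of all profiles $s_{j,D}$ with this $j$ and with $D$ as in (2).

For $0<r\leq1$, let $A(r)$ be the space of all $v\in V(N)$ such that the distributional derivative $\partial_vs(x,\cdot)$ vanishes on $\{|\xi|<r\}$ for every $s\in\cS$ and every $x\in C$. These subspaces increase as $r$ decreases. So we can fix $r\leq1/4$ such that $A(r')$ is the same space $A$ for all $r'\leq4r$, and such that
\begin{equation}\label{inW}
x_0j_\xi\in W\quad\text{for }|\xi|\leq r.
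\end{equation}
Let $\beta$ be the orthogonal projection onto $A^\perp$.

\emph{Step 1.} Let $y_t$ be a path in $C$ such that the flux $\delta$ of $y_tj$ satisfies $|\beta\delta(t)|\leq r$ for all $t$. We claim that
\begin{equation}\label{transport}
s(y_1,\xi)=s(y_0,\xi+\beta\delta(1))\quad\text{for }s\in\cS,\ |\xi|\leq r.
\end{equation}
Put $\zeta(t)=\xi+\beta\delta(1)-\beta\delta(t)$, so that $|\zeta(t)|\leq3r$. For $t'$ near $t$, Lemma \ref{translate} and the equality $A=A(4r)$ give
$$
s(y_{t'},\zeta(t'))=s\big(y_t,\ \zeta(t)+(1-\beta)(\delta(t')-\delta(t))\big)=s(y_t,\zeta(t)).
$$
Thus $s(y_t,\zeta(t))$ is constant, which proves \eqref{transport}.

\emph{Step 2.} Let $H$ be the set of $v\in A^\perp$ such that $s(x,\xi+v)=s(x,\xi)$ for all $s\in\cS$, $x\in C$ and $|\xi|<r$. Then $0$ is isolated in $H$. Otherwise there are nonzero $v_k\in H$ with $v_k\to0$ and $v_k/|v_k|\to u$. Iterating the translations by $v_k$ and passing to the limit shows that each $s(x,\cdot)$ is constant on the segments parallel to $u$ in $\{|\xi|<r\}$. So the unit vector $u$ lies in both $A$ and $A^\perp$, which is impossible.

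Choose $0<\varepsilon<r$ such that the sphere $\Sigma=\{v\in A^\perp:|v|=\varepsilon\}$ misses $H$. By compactness there are $\eta>0$ and finitely many $s_k\in\cS$, $x_k\in C$ and rational $\xi_k$ with $|\xi_k|<r$, for $1\leq k\leq m$, such that
\begin{equation}\label{detect}
\text{for every }v\in\Sigma\text{ there is }k\text{ with }|s_k(x_k,\xi_k+v)-s_k(x_k,\xi_k)|>\eta.
\end{equation}
If $A^\perp=0$, we take $m=0$. Conditions \eqref{inW} and \eqref{detect} are open in $(x_0,\dots,x_m)$.

\emph{Step 3.} Join $x_0$ to each $x_k$ by a path in $C$. Choose a piece $P$ and $p\in E(P,M)$ such that $p(\Int P)$ contains the images of all embeddings on these paths. The maps $p^{-1}x_k:Q\to P$ are homotopic to each other. After slightly moving $x_0,\dots,x_m$, we may assume that they are basic arrows $i_0,\dots,i_m$. Put $i=i_0j$.

Let $J_k$ be a rational open interval of length less than $\eta$ containing $s_k(x_k,\xi_k)$. Let $c$ be the component of $p$ in
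$$
\{p'\in E(P,M): p'i\in b,\ \ s_k(p'i_k,\xi_k)\in J_k\text{ for }1\leq k\leq m\}.
$$
Then $(P,c)$ is a node which refines $(N,b)$ along $i$.

Let $p_t$ be a path in $c$ starting at $p$. The paths $p_ti_k$ lie in $C$. Since the $i_k$ are homotopic, the paths $p_ti_kj$ all have the same flux $\delta$. We claim that $|\beta\delta(t)|<\varepsilon$ for all $t$. If not, take the first $t$ with $v=\beta\delta(t)\in\Sigma$. By \eqref{transport},
$$
s_k(x_k,\xi_k+v)=s_k(p_ti_k,\xi_k)\in J_k\quad\text{for }1\leq k\leq m,
$$
which contradicts \eqref{detect}. Applying \eqref{transport} to $p_ti_0$, we conclude that
\begin{equation}\label{range}
s(p'i_0,0)\in\{s(x_0,v):|v|\leq\varepsilon\}\quad\text{for all }s\in\cS,\ p'\in c.
\end{equation}
The set on the right is compact, so \eqref{range} holds for $p'\in\overline c$ too.

\emph{Step 4.} Suppose $(R,d)$ refines $(P,c)$ along $l$. Put $D=\overline{dli}$ and $s=s_{j,D}\in\cS$. For $y\in d$ we have $yl\in\overline c$ and $s(yli_0,0)=0$. By \eqref{range}, $s(x_0,v)=0$ for some $|v|\leq\varepsilon$. Then $x_0j_v\in D\cap W$ by \eqref{inW}. Since $W$ is open, it meets $dli$.
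\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{borel}, it suffices to show that an isomorphism $\cA(M)\to\cA(M')$ yields an isomorphism $M\to M'$. Fix complete metrics on the embedding spaces and compact exhaustions of $M$ and $M'$.

We construct pieces and arrows $P_0\to P_1\to\cdots$, each arrow having its image in the interior of the next piece. We regard the arrows as inclusions. We also construct nodes $(P_k,c_k)$ of $M$ and $(P_k,c_k')$ of $M'$, each refining the previous one, whose closures correspond under the given isomorphism. Start with any corresponding pair and alternate between rounds for $M$ and rounds for $M'$. Each round for $M$ will produce an open set $W\subset E(P_h,M)$, for some $h$, which is secured by $c_{h+1}$.

Here is a round for $M$. Let $(P_k,c_k)$ be the last node constructed and let $K$ be the next set of the exhaustion. Let $W\subset E(P_h,M)$ come from the previous round for $M$; in the first round the conditions involving $W$ are omitted. Since $c_k$ refines $c_{h+1}$, there is $x\in c_k$ with $x|_{P_h}\in W$. Choose $P_{k+1}$ and $y\in E(P_{k+1},M)$ with
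$$
x(P_k)\cup K\subset y(\Int P_{k+1}).
$$
Choose a basic arrow $P_k\to P_{k+1}$ so close to $y^{-1}x$ that $y|_{P_k}\in c_k$ and $y|_{P_h}\in W$. Let $c_{k+1}$ be the component of $y$ in $\{y':y'|_{P_k}\in c_k\}$. Take an open neighborhood $W^*\subset c_{k+1}$ of $y$ such that
\begin{enumerate}
\item every element of $\overline{W^*}$ restricts to an element of $W$ and has $K$ in its image;
\item the restriction of $W^*$ to each of $P_0,\dots,P_{k+1}$ has diameter less than $2^{-k}$.
\end{enumerate}
Lemma \ref{secure} gives a refinement $(P_{k+2},c_{k+2})$ securing $W^*$. The isomorphism of structures supplies $c'_{k+1}$ and $c'_{k+2}$. This ends the round, with output $W^*$. Rounds for $M'$ are symmetric.

Let $L=\bigcup_kP_k$. It is a manifold without boundary with a structure. Pick one embedding from the output of each round for $M$. By (1) and (2), their restrictions converge in every $E(P_k,M)$. The limits form a structure-preserving embedding $L\to M$, which is onto by (1). In the same way $L$ is isomorphic to $M'$.
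\end{proof}

\section{Auxiliary sheaves}\label{sheaves}

This section provides the objects which will detect walls in Section \ref{domains}. Fix $n\geq2$ and a field $\kk$. We identify $\R^{2n}$ with $T^*\R^n$. The base coordinates are $q=(y,u)\in\R\times\R^{n-1}$ and the fiber coordinates are $p=(x,v)$. We put $w=(u,v)\in\R^{2n-2}$.

We follow \cite{KS} for sheaves and \cite{Tam,GS,Gui} for Tamarkin's category. For $X=\R^m$, let $\cD(X)\subset D^b(\kk_{X\times\R})$ be the full subcategory of objects $F$ for which $F\star\kk_{[0,\infty)}\to F$ is an isomorphism. Here $\star$ is convolution with proper supports in the last variable $t$. Let $T_c$ denote translation by $c$ in $t$. For $c\geq0$, the map $\kk_{[0,\infty)}\to\kk_{[c,\infty)}$ induces natural morphisms
$$
\tau_c(F):F\to T_cF,\qquad \tau_{a+b}=T_a\tau_b\circ\tau_a .
$$
The category and these morphisms are compatible with restriction to, and extension by zero from, sets $A\times\R$ with $A\subset X$ locally closed.

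Write $\sigma$ for the covector dual to $t$. Let $\cC(X)$ consist of the compactly supported $F\in D^b(\kk_{X\times\R})$ whose microsupport $SS(F)$ lies in $\{\sigma>0\}$ away from the zero section. This is a subcategory of $\cD(X)$. For $F\in\cC(X)$ the set
$$
\mu(F)=\{(q,p/\sigma):(q,t;p,\sigma)\in SS(F),\ \sigma>0\}\subset T^*X
$$
is compact. We will use three facts.

\begin{fact}\label{propagation}
$($\cite[Propositions 3.5.3 and 5.2.3]{KS}$)$ Let $F\in\cC(X)$ satisfy $\mu(F)\subset\{|p|\leq L\}$, where $L>0$, and put $\gamma=\{(q,t):t\leq-L|q|\}$. For every convex open $B\subset X\times\R$, the restriction $H^*(B+\gamma;F)\to H^*(B;F)$ is an isomorphism.
\end{fact}

In this situation $\tau_c$ acts by restriction: it sends the germ of a class $a\in H^i(B+\gamma;F)$ at $(q,t)$ to the germ of $a$ at $(q,t-c)$.

\begin{fact}\label{gks}
$($\cite{GKS}; see also \cite{GS} and \cite[Part 2]{Gui}$)$ For every $\varphi\in\cG(T^*X)$ there is an autoequivalence $\Psi$ of $\cC(X)$ which commutes with shifts, with the $T_c$ and with the $\tau_c$, and satisfies $\mu(\Psi F)=\varphi(\mu(F))$.
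\end{fact}

We call any such $\Psi$ a \textbf{quantization} of $\varphi$. Its inverse is a quantization of $\varphi^{-1}$.

\begin{fact}\label{energy}
$($\cite{AI}$)$ If $F\in\cC(X)$ and $c$ is larger than the displacement energy of $\mu(F)$, then $\tau_c(F)=0$. In particular, this holds if $\dim X\geq1$, the set $\mu(F)$ lies in a ball of radius $r$, and $c>\pi r^2$.
\end{fact}

Put $\kappa=2(n+3)$. For $\rho>0$, a \textbf{$\rho$-block} is an object $F\in\cC(\R^n)$ such that
$$
\tau_{\kappa\rho}(F)\neq0\qquad\text{and}\qquad\dim\Hom(F,T_cF)\leq1\ \text{ for all }c\geq0.
$$
Two $\rho$-blocks are \textbf{$\rho$-linked} if, for one of their two orderings $F,F'$, there is a morphism $\alpha:T_aF\to F'[i]$ with $\tau_\rho\circ\alpha\neq0$, for some $a\in\R$ and $i\in\mathbb Z$. Both notions are preserved by quantizations, and both persist when $\rho$ is decreased.

A \textbf{tent} is a compactly supported function $g$ on $\R^n$ which is the positive part of a concave Lipschitz function. Let $S_g$ be the constant sheaf on $\{0\leq t<g(q)\}$, extended by zero.

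\begin{lemma}\label{tent}
Let $g$ be a tent with $\max g>\kappa\rho$ which is $\ell$-Lipschitz in $u$. Then $S_g$ is a $\rho$-block and $\mu(S_g)\subset\{q\in\supp g,\ |v|\leq\ell\}$. If $g'\geq g$ is another tent, then $S_g$ and $S_{g'}$ are $\rho$-linked.
\end{lemma}

\begin{proof}
The sheaf $S_g$ is the kernel of $\kk_{\{t\geq0\}}\to\kk_{\{t\geq g\}}$. For some $L$, both closed sets are invariant under translation by the cone $\{t\geq L|y|+\ell|u|\}$. So both microsupports lie in $\{|x|\leq L\sigma,\ |v|\leq\ell\sigma\}$, by \cite[Proposition 5.3.8]{KS}. This shows that $S_g\in\cC(\R^n)$ and gives the bound on $\mu(S_g)$.

A morphism $S_g\to T_cS_g$ is determined by its action on stalks, which is a locally constant function on the convex set $\{c\leq t<g(q)\}$. For $\tau_c$ this function is $1$. Hence $S_g$ is a $\rho$-block.

Finally, $\{0\leq t<g\}$ is open in $\{0\leq t<g'\}$. For the resulting morphism $\alpha:S_g\to S_{g'}$, the composition $\tau_\rho\circ\alpha$ is nonzero at every point with $\rho\leq t<g(q)$.
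\end{proof}

\begin{lemma}\label{find}
Let $F$ be a $\rho$-block and let $U\subset\R$ be open and dense. Then $F$ is $\rho$-linked to some $S_g$, where $g$ is a tent with $\max g>\kappa\rho$ and $\supp g\subset J\times\R^{n-1}$ for a component $J$ of $U$.
\end{lemma}

\begin{proof}
We first recall the ghost lemma (see \cite{Chr}). A \emph{ghost} is a morphism which is zero on all cohomology sheaves. If the cohomology sheaves of a bounded complex $K$ have injective dimension at most $e$, then every composition of $e+1$ ghosts ending at $K$ vanishes. To see this, embed each $H^iK$ into an injective sheaf $I^i$. These embeddings come from a morphism $K\to I=\bigoplus I^i[-i]$, and every ghost into $I$ is zero. If $e=0$, we can take $I\simeq K$. Otherwise complete $K\to I$ to a triangle $K'\to K\to I$. The last ghost lifts to $K'$, and the lift composed with the preceding ghost is a ghost. The cohomology sheaves of $K'$ have injective dimension at most $e-1$, so induction applies.

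Sheaves of vector spaces on $\R^{n+1}$ have injective dimension at most $n+2$, by \cite[Proposition 3.2.2 and Exercise II.10]{KS}. The nonzero morphism $\tau_{\kappa\rho}(F)$ is a composition of $n+3$ translates of $\tau_{2\rho}(F)$. Hence $\tau_{2\rho}(F)$ is nonzero on some germ in $H^i(F)_{(q_1,t_1)}$.

Take $L$ and $\gamma$ as in Fact \ref{propagation}. Represent the germ by a class $a\in H^i(B+\gamma;F)$, where $B$ is a small ball around $(q_1,t_1)$. The germ of $a$ at $(q_1,t_1-2\rho)$ is nonzero. Choose $q_0=(y_0,u_0)$ with
$$
y_0\in U,\qquad (q_0,t_1)\in B,\qquad L|q_0-q_1|<\rho.
$$
The germ of $a$ at $(q_0,t_1-\rho)$ is nonzero too. Otherwise $a$ vanishes on a small ball $B'$ around this point, and hence on $B'+\gamma$, which contains $(q_1,t_1-2\rho)$.

Take $t_0>t_1$ with $(q_0,t_0)\in B$. Take $h>\kappa\rho$ so large that $F$ vanishes on $\{t\leq t_0-h\}$; in particular, $t_0-h<t_1$. Take $L'\geq L$ so large that the tent $g(q)=(h-L'|q-q_0|)_+$ is supported over the component of $y_0$ in $U$. The open cone $\Omega=\{t<t_0-L'|q-q_0|\}$ lies in $B+\gamma$, so $a$ defines a morphism $\kk_\Omega\to F[i]$. Since $F$ vanishes on $\Omega\cap\{t<t_0-h\}$, this morphism factors through a morphism
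$$
\alpha:T_{t_0-h}S_g=\kk_{\Omega\cap\{t\geq t_0-h\}}\to F[i].
$$
At $(q_0,t_1)$, the composition $\tau_\rho\circ\alpha$ sends $1$ to the germ of $a$ at $(q_0,t_1-\rho)$. So it is nonzero.
\end{proof}

\begin{lemma}\label{wall}
Let $y_0\in\R$ and $0<8r^2\leq\rho$. To every $\rho$-block $F$ with
$$
\mu(F)\cap\{y=y_0\}\subset\{|w|\leq r\}
$$
one can assign a sign in such a way that $\rho$-linked blocks have the same sign, and a block with $\mu(F)\subset\{\pm(y-y_0)>0\}$ has sign $\pm$.
\end{lemma}

\begin{proof}
Let $F_-$, $F_0$ and $F_+$ be the restrictions of $F$ to $\{y<y_0\}$, $\{y=y_0\}$ and $\{y>y_0\}$, extended by zero. They form a triangle $F_-\oplus F_+\to F\to F_0$.

The hypersurface $\{y=y_0\}$ is non-characteristic for $F$, because its conormal vectors have $\sigma=0$. By \cite[Proposition 5.4.13]{KS}, the restriction of $F$ to it belongs to $\cC(\R^{n-1})$, and its set $\mu$ lies in $\{|w|\leq r\}$. Put $c=\rho/2>\pi r^2$. Since $n\geq2$, Fact \ref{energy} gives $\tau_c(F_0)=0$.

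By naturality, $\tau_c(F)$ lifts to $T_c(F_-\oplus F_+)$. So $\tau_c(F)=a_-+a_+$, where $a_\pm:F\to T_cF$ factors through $T_cF_\pm$. The space $\Hom(F,T_cF)$ is spanned by $\tau_c(F)\neq0$. Therefore one of $a_\pm$ is a nonzero multiple of $\tau_c(F)$. Say that $F$ has sign $\pm$ if $\tau_c(F)$ factors through $T_cF_\pm$. We have shown that $F$ has at least one sign.

Suppose $F$ and $F'$ have opposite signs $\epsilon$ and $-\epsilon$, and let $\alpha:T_aF\to F'[i]$. Then
$$
\tau_\rho\circ\alpha=T_c\tau_c(F'[i])\circ T_c\alpha\circ\tau_c(T_aF)
$$
factors through a morphism $T_{a+c}F_\epsilon\to T_{2c}F'_{-\epsilon}[i]$. The latter is zero, since its source is extended by zero from an open set on which its target vanishes. Taking $F'=F$ and $\alpha=\mathrm{id}$ shows that the sign is unique. It also follows that linked blocks have equal signs.

Finally, suppose $\mu(F)\subset\{y<y_0\}$. Then $F$ has locally constant cohomology on an open half-space containing $\{y\geq y_0\}$. It vanishes there because its support is compact. So $F=F_-$, and the sign is $-$. The other case is the same.
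\end{proof}

\section{Symplectomorphism of domains in $\R^{2n}$ with $n\geq2$}\label{domains}

In this section we prove Theorem \ref{lower} and Corollary \ref{exact}. We first turn a graph into a tree of intervals, using the tree of tuples of Friedman and Stanley \cite{FS}.

Let $C\subset[0,1]$ be the middle-thirds Cantor set. Its \emph{gaps} are the components of $[0,1]\setminus C$. Fix a coloring $\chi$ of the gaps by $\N\cup\{*\}$ such that every color occurs between any two gaps. For a gap $J$, let $a_J$ be the increasing affine map with $a_J((0,1))=J$. For a finite sequence of gaps $s=(J_1,\dots,J_k)$, put
$$
I_s=a_{J_1}\cdots a_{J_k}((0,1)),\qquad C_s=a_{J_1}\cdots a_{J_k}(C).
$$
The length of $I_s$ is at most $3^{-k}$. Call $s$ \textbf{active} if none of its terms has color $*$.

The \emph{type} of a finite tuple of vertices of a graph records which entries are equal and which are adjacent. There are finitely many types of each length. Number all types by $1,2,\dots$ in order of length, starting with the empty type. For a graph $G$ on $\N$ and an active $s$, let $m_G(s)$ be the number of the type of $(\chi(J_1),\dots,\chi(J_k))$ in $G$. Define
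$$
Z_m=\bigcup\{C_s: s\text{ is active and }m_G(s)\leq m\}.
$$
Thus $Z_0=\emptyset$. For $m\geq1$, the complement of $Z_m$ is the disjoint union of the two rays outside $[0,1]$ and of those intervals $I_{sJ}$ for which $s$ is active, $m_G(s)\leq m$, and either $\chi(J)=*$ or $m_G(sJ)>m$. In particular, $Z_m$ is closed. The components of $\R\setminus Z_m$ are the \textbf{chambers of level $m$}. Inclusion between consecutive levels makes them into a rooted tree $\mathbb T_G$.

The two rays, and the intervals $I_{sJ}$ with $s$ active and $\chi(J)=*$, are called \textbf{free}. Free intervals are pairwise disjoint and miss every $Z_m$. Their union is dense. Indeed, a point outside this union either lies in $C_s$ for an active $s$, or lies in $I_s$ for arbitrarily long active $s$. In both cases free intervals accumulate at it.

Fix $\Lambda>0$ with $\Lambda^2>32\kappa$, put $r_m=\Lambda^m$, and define
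$$
M_G=\R^{2n}\setminus\bigcup_{m\geq1}\{y\in Z_m,\ |w|\geq r_m\}.
$$
The union is locally finite, so $M_G$ is open. It contains $\{|w|<1\}$, as well as $\{y\in J\}$ for every free interval $J$.

\begin{lemma}\label{diffeo}
There is a diffeomorphism $M_G\to\R^{2n}$ which depends on $G$ in a Borel way.
\end{lemma}

\begin{proof}
Let $\theta$ be a smooth nondecreasing function on $\R$ which vanishes exactly on $(-\infty,0]$. Let $\psi_m\geq0$ be a smooth function on $\R$ with zero set $Z_m$. A sum of bump functions with small weights gives a Borel choice. Put
$$
f(y,s)=\sum_{m\geq1}\frac{\theta(s-r_m+1)}{\psi_m(y)+\theta(r_m-s)} .
$$
The sum is locally finite, nondecreasing in $s$, and zero for $s\leq1$. If $m$ is least with $y\in Z_m$, then $f(y,s)\to\infty$ as $s$ increases to $r_m$. Hence $(y,x,w)\mapsto(y,x,(1+f(y,|w|))w)$ is the required map.
\end{proof}

\begin{lemma}\label{forward}
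If $G\cong G'$, then $M=M_G$ and $M'=M_{G'}$ are symplectomorphic.
\end{lemma}

\begin{proof}
Let $f:G\to G'$ be an isomorphism and put $f(*)=*$. A back-and-forth argument gives an order automorphism $\vartheta$ of the set of gaps with $\chi\vartheta=f\chi$. Apply $\vartheta$ termwise to sequences. There is an increasing homeomorphism $h_1$ of $[0,1]$ mapping each gap $J$ affinely onto $\vartheta J$. Obtain $h_{k+1}$ from $h_k$ by replacing the affine map $I_s\to I_{\vartheta s}$ with a rescaled copy of $h_1$, for every $s$ of length $k$. The $h_k$ and their inverses converge uniformly. Extend the limit by the identity to a homeomorphism $h$ of $\R$. Then $h(C_s)=C_{\vartheta s}$, so $h$ maps each set $Z_m$ of $G$ onto that of $G'$.

An increasing diffeomorphism $g$ of $\R$ defines the symplectomorphism
$$
\widehat g(y,x,w)=(g(y),x/g'(y),w).
$$
By a \emph{ball} in $M$ or $M'$ we mean the preimage of a closed round ball under the map of Lemma \ref{diffeo}. If $K\subset M$ is a ball, then $\widehat g(K)\subset M'$ for all $g$ in a small uniform ball around $h$. These $g$ form a nonempty convex set. So the maps $\widehat g|_K$ lie in one component of $E(K,M')$, whose elements we call \emph{good}. Define good embeddings of balls of $M'$ into $M$ in the same way, using $h^{-1}$.

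We claim that if $a\in E(K,M')$ is good, then for every large enough ball $K'\subset M'$ there is a good $b\in E(K',M)$ with $ba=\mathrm{id}_K$. Take $\eta>0$ such that $\widehat g(K)\subset M$ whenever $\|g-\mathrm{id}\|_\infty<\eta$. Choose $g$ so close to $h$ that $\widehat g|_K$ is good and $\|h^{-1}g-\mathrm{id}\|_\infty<\eta$. Let $K'$ contain the trace of an isotopy from $a$ to $\widehat g|_K$. Choose $g_1$ so close to $h^{-1}$ that $\widehat{g_1}|_{K'}$ is good and $\|g_1g-\mathrm{id}\|_\infty<\eta$. Then $\widehat{g_1}a$ is isotopic in $M$ to $\widehat{g_1g}|_K$, and hence to the inclusion. Since $H^1(K;\R)=0$, Fact \ref{extension} gives $\varphi\in\cG(M)$ with $\varphi\widehat{g_1}a=\mathrm{id}_K$. Take $b=\varphi\widehat{g_1}|_{K'}$.

Apply the claim alternately in the two directions. We get embeddings $a_k$ and $b_k$ of balls exhausting $M$ and $M'$, with $b_ka_k=\mathrm{id}$ and $a_{k+1}b_k=\mathrm{id}$. Each $a_{k+1}$ extends $a_k$, and their union is a symplectomorphism of $M$ onto $M'$.
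\end{proof}

For the converse we need a version of the usual principle of extension after restriction.

\begin{lemma}\label{ambient}
Let $\Phi:M_G\to\R^{2n}$ be a symplectic embedding and let $K\subset M_G$ be compact. Then some $\varphi\in\cG(\R^{2n})$ agrees with $\Phi$ on $K$.
\end{lemma}

\begin{proof}
For $0<\lambda\leq1$, the map $D_\lambda(y,x,w)=(y,\lambda^2x,\lambda w)$ multiplies the symplectic form by $\lambda^2$ and sends $M_G$ into itself. So $\Phi_\lambda=D_\lambda^{-1}\Phi D_\lambda$ is a symplectic embedding defined on $M_G\cup\{|w|<1/\lambda\}$. Choose $\lambda_0$ such that the convex set $B=\{|w|<1/\lambda_0\}$ contains $K$. On $B$, the maps
$$
z\mapsto s^{-1}\big(\Phi_{\lambda_0}(sz)-\Phi_{\lambda_0}(0)\big)+s\Phi_{\lambda_0}(0)
$$
join $\Phi_{\lambda_0}$ to a linear symplectic map as $s$ goes from $1$ to $0$. The linear map can be joined to the identity. We obtain a path of symplectic embeddings of $M_G\cap B$ from the inclusion to $\Phi$. This set deformation retracts onto $\{w=0\}$, so the flux vanishes. Apply Fact \ref{extension} to a compact domain in $M_G\cap B$ containing $K$.
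\end{proof}

Put $\rho_m=8r_m^2$. A \textbf{block of level $m$ in $M_G$} is a $\rho_m$-block $F$ with $\mu(F)\subset M_G$. A \textbf{chain} is a finite sequence of such blocks in which consecutive terms are $\rho_m$-linked. A block is \textbf{standard} if it is $S_g$ for a tent $g$ with $\max g>\kappa\rho_m$ which is supported over a free interval.

\begin{lemma}\label{location}
There is a map $\loc$ from the blocks of level $m$ in $M_G$ onto the chambers of level $m$ such that
\begin{enumerate}
\item two blocks are joined by a chain if and only if $\loc$ takes the same value on them;
\item if $\mu(F)\subset\{y\in J\}$ for a free interval $J$, then $\loc F$ is the chamber containing $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every chamber contains a free interval and so carries a standard block. By Lemma \ref{find}, every block is linked to a standard block. Two different chambers are separated by a point $y_0\in Z_m$, and $M_G\cap\{y=y_0\}\subset\{|w|<r_m\}$. By Lemma \ref{wall}, no chain joins two blocks whose sets $\mu$ lie over free intervals in different chambers.

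It remains to join standard blocks $S_{g_1}$ and $S_{g_2}$ which lie over free intervals $J_1$ and $J_2$ in the same chamber $I$. Put $r=r_{m+1}$, so that $\{y\in I,\ |w|<r\}\subset M_G$. Choose nondegenerate compact intervals $B_1\subset J_1$, $B_2\subset J_2$ and $B\subset I$ with $B_1\cup B_2\subset B$. For each of these three intervals $[a,b]$, define the tent
$$
g_{[a,b]}(y,u)=\min\Big\{\frac r2\Big(\frac r2-|u|\Big),\ L(y-a),\ L(b-y)\Big\}_+ .
$$
For a large common $L$, each of them has maximum $r^2/4>\kappa\rho_m$. By Lemma \ref{tent}, the corresponding sets $\mu$ lie in $\{y\in I,\ |u|\leq r/2,\ |v|\leq r/2\}\subset M_G$.

For $k=1,2$, choose a tent $g_k^+$ supported over $J_k$ which dominates both $g_k$ and $g_{B_k}$. By Lemma \ref{tent}, the tents
$$
g_1\leq g_1^+\geq g_{B_1}\leq g_B\geq g_{B_2}\leq g_2^+\geq g_2
$$
give the required chain.
\end{proof}

\begin{lemma}\label{trees}
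If $M_G$ and $M_{G'}$ are symplectomorphic, then the rooted trees $\mathbb T_G$ and $\mathbb T_{G'}$ are isomorphic.
\end{lemma}

\begin{proof}
Let $\Phi:M_G\to M_{G'}$ be a symplectomorphism and fix a level $m$. For chambers $I$ of $G$ and $I'$ of $G'$, write $I\to I'$ if the following holds. There are a standard block $S$ with $\loc S=I$, a map $\varphi_0\in\cG(\R^{2n})$ agreeing with $\Phi$ on $\mu(S)$, and a quantization $\Psi_0$ of $\varphi_0$, such that $\loc\Psi_0S=I'$. Here $\Psi_0S$ is a block in $M_{G'}$ by Fact \ref{gks}. Define $I'\to I$ in the same way, using $\Phi^{-1}$. By Lemma \ref{ambient}, every chamber is related to at least one chamber on the other side.

Suppose that $S$ and $\Psi_0$ witness $I\to I'$, and let $S'$ be a standard block with $\loc S'=I'$. Join $\Psi_0S$ to $S'$ by a chain in $M_{G'}$. Let $K$ be the preimage under $\Phi$ of the union of the sets $\mu$ of its terms. Let $\Psi$ be a quantization of any $\varphi\in\cG(\R^{2n})$ agreeing with $\Phi$ on $K$. Then $\Psi^{-1}$ takes the chain to a chain in $M_G$, whose first term satisfies $\mu(\Psi^{-1}\Psi_0S)=\mu(S)$. By Lemma \ref{location},
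\begin{equation}\label{back}
\loc\Psi^{-1}S'=I.
\end{equation}

This shows that $I'\to I$. It also shows that $I_1\to I'$ and $I_2\to I'$ imply $I_1=I_2$: use the same $S'$ in \eqref{back}, and one $\varphi$ which agrees with $\Phi$ on both compact sets. The same statements hold with the two sides exchanged. Hence $\to$ is a bijection between the chambers of level $m$.

Blocks, standard blocks and chains of level $m+1$ are also of level $m$. So if two chambers of level $m+1$ are related, the same $S$, $S'$ and chain show that their parents are related.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Each value $m_G(s)$ depends on finitely many edges of $G$, so $G\mapsto M_G$ is Borel. By Lemmas \ref{diffeo}, \ref{forward} and \ref{trees}, it remains to show that $\mathbb T_G\cong\mathbb T_{G'}$ implies $G\cong G'$.

The vertices of $\mathbb T_G$ with more than one child correspond to the active sequences. The empty sequence gives the root, and a nonempty $s$ gives the chamber $I_s$ at level $m_G(s)-1$. An isomorphism of the trees therefore induces a bijection $s\mapsto s'$ of the active sequences which preserves initial segments in both directions and satisfies $m_G(s)=m_{G'}(s')$.

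An active sequence can be extended by a gap of any color in $\N$. Extending alternately on the two sides, we obtain infinite sequences $(J_k)$ and $(J'_k)$ whose initial segments correspond, and each of which uses every color in $\N$. Corresponding tuples of colors have the same type. Thus $\chi(J_k)\mapsto\chi(J_k')$ is a well-defined isomorphism from $G$ onto $G'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Theorem \ref{upper} gives all the upper bounds. Theorem \ref{lower} gives the lower bound in (3), and in (1) for $n\geq2$.

For the other cases, let $K$ range over the nonempty closed subsets of a Cantor set in the equator of $S^2$. Graph isomorphism is Borel reducible to homeomorphism of these sets \cite{CG}. The surface $\Sigma_K=S^2\setminus K$ has space of ends $K$, and homeomorphic sets give diffeomorphic surfaces \cite{Ric}. Using the reflection in the equator, we can make the diffeomorphism preserve orientation.

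For (2), take the cosphere bundle of $\Sigma_K\times(S^1)^{n-1}$ with its canonical contact structure. It is natural under diffeomorphisms, and its space of ends is $K$. For (1) with $n=1$, give $\Sigma_K$ a smooth area form with density at least $\dist(\cdot,K)^{-2}$, chosen in a Borel way. Every end has infinite area. By \cite{GrS}, any two positive area forms with this property differ by a diffeomorphism. In both cases we get a reduction from homeomorphism of the sets $K$.

Finally, graph isomorphism is not Borel \cite{FS}, whereas symplectic forms on $\R^2$ are classified by their total unsigned area \cite{GrS}.
\end{proof}

\end{document}
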